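\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tig}{T_{\rm ig}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Viscous hyperstabilization of detonation waves:\\ proof and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barker, Humpherys, Lyng and Zumbrun observed numerically that strong detonations of the reactive Navier--Stokes equations, having lost stability as the activation energy grows, regain it as the activation energy grows further. They conjectured that this happens at every nonzero viscosity $\eps$. We show that the high activation energy limit is governed by a flame sheet inside the viscous shock layer. For strong shocks, transport coefficients in an explicit range containing those of air, and small fixed heat release, we prove the conjecture and show that the upper stability boundary has exact order $\log(1/\eps)$. For the same gases at larger heat release, eventual stability fails: there is a range in which the wave is unstable at all large activation energies, and beyond an explicit threshold it ceases to exist.
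\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns viscous shock and detonation waves past the onset of instability. Zumbrun \cite{Z1} showed that an unstable viscous shock attracts a manifold of data whose codimension is the number of its unstable eigenvalues. For detonations, Texier and Zumbrun \cite{TZ} showed that spectral stability implies nonlinear stability, and that its loss generically produces galloping. Such results take the unstable spectrum as given.

For inviscid (ZND) detonations, computations \cite{LS} and formal asymptotics \cite{BN} predict that the number of unstable eigenvalues grows without bound with the activation energy $E$. It was therefore a surprise when Barker, Humpherys, Lyng and Zumbrun \cite{BHLZ} found numerically that, with viscosity present, the unstable eigenvalues all {\it return} to the stable half-plane as $E$ increases. They named this {\it viscous hyperstabilization}, conjectured that it persists for all nonzero viscosities, and suggested that the restabilizing value of $E$ grows perhaps logarithmically as viscosity vanishes. The question is also among the open problems of \cite{Z4}. We take it up here in the following form: with the other parameters fixed, is the wave stable for all large $E$?

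Consider the equations of \cite{BHLZ}, in Lagrangian coordinates moving with the wave, the gas entering from the left with unit mass flux:
\begin{equation}\label{rns}
\begin{aligned}
(\partial_t+\partial_x)\tau-w_x&=0,\\
(\partial_t+\partial_x)w+p_x&=(\nu w_x/\tau)_x,\\
(\partial_t+\partial_x)\Big(\frac T\Gamma+\frac{w^2}2+qz\Big)+(pw)_x
&=\Big(\frac{\nu ww_x+\kappa T_x}{\tau}+\frac{qdz_x}{\tau^2}\Big)_x,\\
(\partial_t+\partial_x)z+K(T)z&=(dz_x/\tau^2)_x .
\end{aligned}
\end{equation}
Here $\tau,w,T,z$ are specific volume, velocity, temperature and reactant fraction, $p=T/\tau$, $\Gamma=\gamma-1$, and $\nu,\kappa,d>0$ are constants. The rate is
$$
K=\eps k\phi,\qquad \phi(T)=e^{-E/(T-\Tig)}\ \ (T>\Tig),\qquad \phi(T)=0\ \ (T\le \Tig).
$$
In the variables $y=\eps x$ and $\eps t$, the rate is $k\phi$ and the transport coefficients are $\eps\nu,\eps\kappa,\eps d$. Thus $\eps>0$ measures viscosity.

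By scaling and Galilean invariance we take the unburnt state $z=1$ to satisfy $w_0=\tau_0$ and $p_0=1-\tau_0$. Inviscid steady states with the same fluxes and with $z=\zeta$ then satisfy $w=\tau$, $T=R(\tau):=\tau(1-\tau)$, and
$$
\tau=\tau_\pm(\zeta):=\tau_*\pm\Big((\tau_0-\tau_*)^2-\frac{2\Gamma q(1-\zeta)}{\gamma+1}\Big)^{1/2},
\qquad \tau_*:=\frac\gamma{\gamma+1}.
$$
The unburnt, Neumann, burnt and weak detonation states are
$$
\tau_0=\tau_+(1),\qquad \tau_N=\tau_-(1),\qquad \tau_b=\tau_-(0),\qquad \tau_w=\tau_+(0),
$$
with temperatures $T_0,T_N,T_b,T_w$. The ZND wave is a shock from $\tau_0$ to $\tau_N$ at $y=0$, followed by the solution of $\tau=\tau_-(z)$, $z_y=-k\phi(T)z$. A {\it profile} is a steady solution of \eqref{rns}, with $\tau,T>0$, joining the unburnt state at $-\infty$ to the burnt state at $+\infty$. Our standing assumptions are:

\medskip
(H0) $\frac{\gamma-1}{\gamma+1}<\tau_N<\frac1{\gamma+1}$, where $1<\gamma<2$, and $0<q<q_{CJ}:=\frac{\gamma+1}{2\Gamma}(\tau_0-\tau_*)^2$.

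\smallskip
(H1) $T_0<\Tig<T_N$, and $k=k(E)$ is such that the ZND wave has $z=1/2$ at $y=1$.
\medskip

\noindent The lower bound on $\tau_N$ is the strong-shock limit. The upper bound says that the squared Mach number exceeds $(2\gamma-1)/(\gamma(2-\gamma))$; for $\gamma=7/5$, Mach $1.47$ suffices. It implies that $T>T_N$ throughout the ZND reaction zone, that $T_b>T_N$, and that
$$
T_w<T_N\quad\Longleftrightarrow\quad q<q_w:=\tfrac12-\tau_N ,
$$
where $q_w<q_{CJ}$. Condition (H1) is the normalization of \cite{BHLZ}, up to a constant absorbed in $\eps$. Stability will mean the usual Evans condition:

\medskip
(D) The Evans function of the profile has no zero in $\Re\lambda\ge0$ other than a simple zero at the origin.
\medskip

\noindent By \cite{TZ}, (D) implies nonlinear orbital stability. Introduce the transport ratios and the Neumann-state parameters
$$
n:=\frac{\Gamma\kappa}\nu,\qquad \Le(\tau):=\frac{\Gamma\kappa\tau}d,\qquad
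\Le_N:=\Le(\tau_N),\qquad a^2:=\frac{1-\tau_N}{\tau_N}.
$$
The conventional Lewis number is $\Le/\gamma$. For the positive result we add:

\medskip
(H2) The nonreactive viscous shock from $\tau_0$ to $\tau_N$ satisfies (D).

\smallskip
(H3) $a>\sqrt2$ and, with $\vartheta:=|1-\Le_N|\max\{2,1/\Le_N\}$,
$$
\frac{n(a^2-1)^2}{\gamma a^2-1}>\sqrt2\,|1-\Le_N|
+(1+\vartheta)\Big(\Gamma+\frac n\pi\log\frac{a+\sqrt2}{a-\sqrt2}\Big).
$$

\noindent Humpherys \cite{H} has proved (H2) for all sufficiently strong shocks when $1<\gamma<3$ and $2/3<n\le9/5$; it is supported numerically much more widely \cite{HLZ}. It follows that {\it both hypotheses hold for all sufficiently strong shocks when}
\begin{equation}\label{range}
1<\gamma\le\tfrac75,\qquad 1\le n\le\tfrac95,\qquad \tfrac12\le\Le_N\le\tfrac32 .
\end{equation}
Indeed, in the strong-shock limit $a^2=2/\Gamma$, the left side of (H3) is at least $8n/3$, and the right side is at most $1.51+0.95n$. This range contains air ($n\approx1.47$) at unit Lewis number. Both hypotheses also hold for strong shocks in the gas with $\gamma=1.2$ and equal transport coefficients used in \cite{BHLZ}. There $n=1$, $\Le_N\to1/11$, and (H3) becomes $7.36\ldots>6.85\ldots$\,.

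\begin{theorem}[Hyperstabilization]\label{t:main}
Assume (H0)--(H3). There is $q_0>0$, independent of $E$ and $\eps$, such that for each $0<q<q_0$ there is $C$ with the following properties for all $\eps>0$.

(i) If $E\ge C(1+|\log\eps|)$, then a profile exists, and every profile satisfies (D).

(ii) If $C\le E\le C^{-1}\log(1/\eps)$, then there is a profile with a positive eigenvalue.

In particular, the supremum $E_+(\eps)$ of the activation energies at which some profile fails (D) satisfies $E_+(\eps)\asymp\log(1/\eps)$ as $\eps\to0$.
\end{theorem}

Part (ii) needs only (H0)--(H1). Part (i) rests on a description, with no smallness assumption, of the limit
\begin{equation}\label{L}
E/(1+|\log\eps|)\to\infty .
\end{equation}
For $q<q_w$ we construct a piecewise smooth {\it flame sheet wave}, in which all the reactant burns at one point $x=0$, where $T=T_N$. It has an Evans function $\cD$, defined in Section \ref{s:sheet} with the translational zero removed. A subscript $f$ denotes values at the sheet, and
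$$
G:=T'(0+)>0,\qquad g:=\frac{T'(0+)}{T'(0-)-T'(0+)}>0 .
$$

\begin{theorem}[Flame sheet limit]\label{t:limit}
Assume (H0)--(H1) and $q<q_w$. In the limit \eqref{L}, profiles exist, and all of them converge after translation to the flame sheet wave. Their Evans functions, divided by $\lambda$ and suitably normalized, converge to $\cD$ locally uniformly on $\Re\lambda\ge0$. If $g>\sqrt2\,|1-\Le_f|$, their eigenvalues in $\Re\lambda\ge0$ remain bounded.
\end{theorem}

\begin{theorem}[Failure of hyperstabilization]\label{t:fail}
Assume (H0)--(H1). In each of the following cases the conclusion holds for all $\eps>0$ and $E\ge C(1+|\log\eps|)$, for some $C$.

(i) If $q<q_w$ and $\sqrt{\Le_f}>1+2g$, then profiles exist and each has a positive eigenvalue. This inequality holds for every $q<q_w$ if $d$ is small enough. It also holds for $q$ near $q_w$ if $a^2\Le_N>1$.

(ii) If $q>q_w$, there is no profile.
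\end{theorem}

For a strong shock in a gas satisfying \eqref{range}, all three behaviors therefore occur as $q$ increases from $0$ to $q_{CJ}$.

\subsection{Discussion and open problems}

Earlier stability theorems for small heat release \cite{LZ,TT,Z3} perturb from $q=0$ with the kinetics fixed. Theorem \ref{t:main}(ii) shows that no such argument can be uniform in $E$ and $\eps$. The mechanism in part (i) is different. The reaction moves into the shock layer, where the temperature gradient $G$ pins its position. The number $g$ compares this restoring effect with the heat released, and it stays of order one as $q\to0$.

The flame sheet picture is classical in formal asymptotics \cite{Li}, as is the destabilizing effect of a large Lewis number \cite{Si}. That too fast a reaction destroys a strong detonation profile is familiar from Majda's scalar model \cite{Ma}. Our sign count in Section \ref{s:index} is a stability index in the manner of \cite{GZ,LZ}. The eigenvalue of Theorem \ref{t:main}(ii) is the slow mode of the formal inviscid theory \cite{BL}. To reach it we follow the small-viscosity analyses of \cite{GS,Z2}; the point here is uniformity up to $E\asymp\log(1/\eps)$. The main new tool is the comparison estimate of Lemma \ref{l:comp}, which controls the reaction layer at all frequencies at once, without an inner expansion.

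Several questions remain. The constant $q_0$ is not explicit, and between the ranges of Theorems \ref{t:main} and \ref{t:fail} we do not locate the zeros of $\cD$. Also, Theorem \ref{t:fail} does not exclude a bounded window of restabilization. The parameters $\Gamma=0.2$, $e_+=0.0623$, $q=0.623$ of \cite{BHLZ}, in the units used there, give $T_w/T_N\approx1.47$. For these, any restabilization must thus be followed by the disappearance of the wave.

\medskip
{\bf Plan of the paper.} Section \ref{s:prof} treats the limit \eqref{L} for profiles, and Section \ref{s:eig} for the eigenvalue problem. Section \ref{s:stab} studies the zeros of $\cD$. Section \ref{s:mid} proves Theorem \ref{t:main}(ii). Three auxiliary proofs are given in the appendix.

\section{Flame sheet limit for profiles}\label{s:prof}

Throughout, $C$ and $\theta$ denote large and small positive constants, and $\|\cdot\|$ is the supremum norm. Statements about \eqref{L} refer to an arbitrary sequence of pairs $(E,\eps)$. The constants $C$ in Theorems \ref{t:main}(i) and \ref{t:fail} then follow by contradiction.

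By (H1), $k=\int_{1/2}^1dz/(z\phi)$ along the ZND wave, so $E^{-1}\log k\to1/(T_N-\Tig)$. Hence in the limit \eqref{L}, for bounded $T$ and each $\delta>0$,
\begin{equation}\label{K}
\begin{gathered}
K+K'\le e^{-\theta E}\ \ (T\le T_N-\delta),\qquad K\ge e^{\theta E}\ \ (T\ge T_N+\delta),\\
K'\ge\theta EK,\qquad K'\le CEK\ \ (T\ge T_N).
\end{gathered}
\end{equation}
Nothing else about the kinetics is used before Section \ref{s:mid}, except that $K=0$ for $T\le\Tig$.

\subsection{A priori bounds}

Set $D:=d/\tau^2$ and $D_T:=\Gamma\kappa/\tau$, so that $\Le=D_T/D$. After one integration, a profile satisfies $w=\tau$ and
\begin{align}
\nu\tau'&=T-R(\tau),& D_TT'&=T-N(\tau,\zeta),\label{gas}\\
Dz'&=z-\zeta,& \zeta'&=-K(T)z,\label{chem}
\end{align}
where
$$
N(\tau,\zeta):=T_0+\tfrac\Gamma2\big((1-\tau)^2-(1-\tau_0)^2\big)+\Gamma q(1-\zeta).
$$
For frozen $\zeta$, the rest points of \eqref{gas} are at $\tau_\pm(\zeta)$, with Jacobian
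\begin{equation}\label{M}
M=\begin{pmatrix}(\tau-p)/\nu&1/\nu\\ \Gamma p/D_T&1/D_T\end{pmatrix},\qquad
\det M=\frac{\tau-\gamma p}{\nu D_T}.
\end{equation}
Thus $\tau_-$ is a saddle and $\tau_+$ is a source.

By the maximum principle, $0<z<1$. Hence $\zeta$ is nonincreasing from $1$ to $0$, and
\begin{equation}\label{zint}
z(x)=\int_x^\infty e^{\sigma(x)-\sigma(x')}\zeta(x')\,d\sigma(x'),\qquad \sigma(x):=\int_0^xD^{-1}.
\end{equation}
In particular $z<\zeta$ and $z'<0$.

\begin{lemma}\label{l:apriori}
Every profile satisfies $\tau\le\tau_+(\zeta)$ and $T\ge R(\tau_+(\zeta))$ pointwise. Moreover $T_0\le\tau\le\tau_0$, $T_0\le T\le C$ and $|\tau'|+|T'|\le C$, with $C$ independent of $K$.
\end{lemma}

\begin{proof}
Fix $x_1$ and let $\tau_1=\tau_+(\zeta(x_1))$. The set $\{0<\tau\le\tau_1,\ T\ge R(\tau_1)\}$ contains the burnt state in its interior. On its right edge, $\tau'\ge0$. On its lower edge, $T'\le0$ for $x\ge x_1$, because $N$ decreases in both arguments when $\tau<1$. So the set is backward invariant on $[x_1,\infty)$, which proves the first claim.

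In particular $T\ge T_0$. Then $\nu\tau'\ge T_0-\tau$, so $\tau\ge T_0$. If $T$ ever exceeded $\max N$, it would grow without bound. The derivative bounds now follow from \eqref{gas}.
\end{proof}

\begin{lemma}\label{l:burn}
Fix $\delta,\ell>0$. In the limit \eqref{L}, if $T\ge T_N+\delta$ on $[x_1-\ell,x_1]$, then $\zeta(x_1)\le Ce^{-\theta E}\zeta(x_1-\ell)$.
\end{lemma}

\begin{proof}
Let $x_2=x_1-\ell/2$. Integrating $\zeta'=-Kz$ over $[x_1-\ell,x_2]$ gives $\frac\ell2e^{\theta E}z(x_2)\le\zeta(x_1-\ell)$. By \eqref{zint}, $\zeta(x_1)\le Cz(x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}(ii)]
Since $T_w>T_N$, there are $\eta\in(0,1)$ and $\delta>0$ with $R(\tau_+(\eta))\ge T_N+2\delta$. Given a profile, choose $x_1$ with $\zeta(x_1)=\eta$. By Lemma \ref{l:apriori}, $T\ge T_N+\delta$ on an interval $[x_1-\ell,x_1]$ of fixed length. Lemma \ref{l:burn} gives $\eta\le Ce^{-\theta E}$, which is false in the limit.
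\end{proof}

\subsection{The flame sheet wave}\label{s:wave}

Call \eqref{gas} with $\zeta=0$ the burnt system. By Gilbarg's theorem \cite{Gi}, it has an orbit from $\tau_w$ to $\tau_b$ along which $\tau'<0<T'$. The other branch of the stable manifold of $\tau_b$ lies in the backward invariant set $\{\tau\le\tau_b,\ T\ge T_b\}$.

In the variable $\int\tau\,dx$ the system is cooperative on $0<\tau<1$. Being planar, its precompact forward orbits there are eventually monotone and converge to rest points \cite[Ch.~3]{Sm}. Therefore
\begin{equation}\label{classify}
\parbox{0.82\textwidth}{a nonconstant precompact forward orbit of the burnt system lies on one of these two branches.}
\end{equation}

We also need a monotonicity property. For a solution of \eqref{gas} with $\zeta$ nonincreasing, let $A=R-T$ and $B=T-N$. Then
$$
A'=-R'(\tau)A/\nu-B/D_T,\qquad B'=B/D_T-\Gamma(1-\tau)A/\nu+\Gamma q\zeta' .
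$$
While $A,B>0$, we have $\tau_N<\tau<\tau_0$, $A'\le CA$ and $B'\le CB$. Hence
\begin{equation}\label{mono}
A(x_1),B(x_1)\ge\theta\quad\Longrightarrow\quad A,B\ge\theta e^{-C(x_1-x)}\ \text{ for }x\le x_1 .
\end{equation}

Given $T_f\in(T_w,T_b)$, define the flame sheet wave as follows. Put $\zeta=1$ for $x<0$ and $\zeta=0$ for $x>0$. On $x\ge0$, let $(\tau,T)$ be the Gilbarg orbit with $T(0)=T_f$, and continue it to $x<0$ by \eqref{gas}. By \eqref{mono}, this continuation is monotone and tends to the unburnt state. By \eqref{zint}, $z=1-e^{\sigma}$ for $x<0$ and $z=0$ for $x>0$. The functions $\tau,T$ do not depend on $d$, and
\begin{equation}\label{g}
g=\frac{D_{T,f}\,G}{\Gamma q}=\frac{T_f-N(\tau_f,0)}{\Gamma q}.
\end{equation}
Except in Section \ref{s:index}, we take $T_f=T_N$, which is permitted when $q<q_w$.

\subsection{Convergence and existence}

\begin{proposition}\label{p:prof}
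Let $q<q_w$. In the limit \eqref{L} profiles exist. Translate any such profiles so that $T$ first reaches $T_N$ at $x=0$. Then $(\tau,T,z)$ converges uniformly to the flame sheet wave, and approaches its end states at a uniform exponential rate. For each $\delta>0$:

(i) $K(T)$, $K'(T)$ and $1-\zeta$ tend to zero uniformly on $x\le-\delta$, and vanish for $x\le-C$;

(ii) $K(T)\ge e^{\theta E}$ and $\zeta\le e^{-\theta Ex}$ on $x\ge\delta$.
\end{proposition}

\begin{proof}
Existence is proved in Appendix \ref{app}. For convergence it suffices to argue along subsequences. Fix $T_1\in(T_N,T_b)$, and use as temporary origin the first point $x_1$ at which $T=T_1$. By Lemmas \ref{l:apriori} and \ref{l:burn}, $\zeta(x_1)\to0$, and $(\tau,T)$ has a locally uniform limit. By \eqref{classify}, this limit follows the Gilbarg orbit on $x\ge x_1$. So \eqref{mono} applies at $x_1$. On $x\le x_1$ we therefore have $\tau>\tau_b$, and both $T$ and its limit are strictly increasing. By Lemma \ref{l:burn}, the limit follows the Gilbarg orbit all the way back to $T=T_N$.

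We next show that almost no reactant burns earlier. Up to the point where $T=\Tig$, we have $\zeta=1$. Between that point and $x_1$, we have $\tau>\tau_b$ and $R(\tau)>\Tig>T_0$. Consequently
$$
A+B=\tfrac{\gamma+1}2(\tau-\tau_N)(\tau_0-\tau)-\Gamma q(1-\zeta)\ge\theta
$$
as long as $1-\zeta$ is small, and during this stage $(T-\tau)'$ is bounded below. The stage thus has bounded length. By \eqref{K}, $T$ reaches $T_N-\delta$ within it, with $1-\zeta\le Ce^{-\theta E}$. This identifies the limit and proves (i).

Convergence at $-\infty$ is uniform and exponential, because the unburnt state is a source and $K=0$ near it. At $+\infty$, the profiles approach the burnt saddle and cannot leave a fixed small neighborhood of it afterward. Otherwise their translates would converge to a precompact orbit on its unstable manifold, contrary to \eqref{classify}. Iterating Lemma \ref{l:burn} now gives (ii). Uniform exponential convergence follows from hyperbolicity of the saddle, and convergence of $z$ from \eqref{zint}.
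\end{proof}

\section{Flame sheet limit for the eigenvalue problem}\label{s:eig}

\subsection{Eigenvalue equations}

From now on the profile carries bars, $D,D_T,\Le,K$ are evaluated along it, and $(\tau,w,T,z)$ is a perturbation proportional to $e^{\lambda t}$. Set
$$
\psi:=\bar\zeta-\bar z\in(0,1),\qquad r:=K\bar z,\qquad m:=K'(\bar T)\bar z,\qquad \mu:=\Gamma q/\Le .
$$
We replace $T$ by
$$
H:=T+\mu z ,
$$
which will remain continuous in the limit. Note that $D_fG=g\mu_f$.

Let $u:=(\tau,w,T/\Gamma+\bar\tau w+qz)$ be the perturbation of the conserved quantities, and $\dot p:=(T-\bar p\tau)/\bar\tau$ that of the pressure. For $\lambda\neq0$, write the perturbation of their fluxes as $-\lambda V$. The three conservation laws become $V'=u$, with
\begin{equation}\label{flux}
\begin{aligned}
-\lambda V_1&=\tau-w,\\
-\lambda V_2&=w+\dot p-\nu w'/\bar\tau+\nu\bar\tau'\tau/\bar\tau^2,\\
-\lambda V_3&=u_3+\bar\tau\dot p+\bar pw-\nu w'-\nu\bar\tau'(w-\tau)/\bar\tau\\
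&\qquad+\kappa\bar T'\tau/\bar\tau^2-2q\psi\tau/\bar\tau-\kappa(H'-\mu'z)/\bar\tau .
\end{aligned}
\end{equation}
We use these integrated equations at $\lambda=0$ also. For $Y:=(V,w,H)\in\C^5$ they read
\begin{equation}\label{Y}
Y'=\mathbb A(x,\lambda)Y+q\,\mathbf b(x)z .
\end{equation}
The coefficients are affine in $\lambda$ and smooth in $(\bar\tau,\bar T,q(1-\bar\zeta),q\psi)$. In particular they are bounded independently of $K$. The rate enters only the reactant equation
\begin{equation}\label{z}
(\lambda+\cL)z=-mH+(2\psi\tau/\bar\tau)',\qquad \cL z:=z'-(Dz')'+(K-\mu m)z .
\end{equation}
With $\zeta:=z-Dz'-2\psi\tau/\bar\tau$, equations \eqref{Y}--\eqref{z} form a first-order system for $(Y,z,\zeta)\in\C^7$.

At an inviscid steady state, the Euler flux Jacobian $\mathcal A$ for frozen $z$ has eigenvalues $1-c$, $1$, $1+c$, where $c^2=\gamma p/\tau$. Here $c>1$ at $\tau_-$ and $c<1$ at $\tau_+$. The left eigenvectors are
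$$
\ell_\mp=dp\mp c\,dw,\qquad \ell_0=dT/\Gamma+p\,d\tau .
$$
Up to a constant, the conserved quantities at these states are $U(\tau):=(\tau,\tau,-R(\tau))$. With $\ell_j$ evaluated at $\tau$, direct calculation gives
\begin{equation}\label{jump}
\begin{aligned}
\ell_\mp\big(U(\tau)-U(\tau+\Delta)\big)&=\Delta\,(c^2\pm c-\Gamma\Delta/\tau),\\
\ell_0\big(U(\tau)-U(\tau+\Delta)\big)&=-\Delta^2 .
\end{aligned}
\end{equation}
If $\tau+\Delta<1$, then $\Gamma\Delta/\tau<c^2$. In particular, at the burnt state,
\begin{equation}\label{signs}
\ell_-(U_b-U_0)>0,\qquad \ell_-(U_b-U_N)<0 .
\end{equation}

Call $Y$ {\it outgoing} if $Y(+\infty)=0$, when $\lambda\ne0$, and if $Y(+\infty)=(V_\infty,0,0)$ with $\ell_-V_\infty=0$, when $\lambda=0$.

\begin{lemma}\label{l:split}
Let $\lambda$ range over a compact subset of $\Re\lambda\ge0$.

(i) The outgoing solutions of $Y'=\mathbb AY$ form a space $\cS(\lambda)$ of dimension three. The solutions vanishing at $-\infty$ form a space of dimension two. Both are analytic in $\lambda$, and continuous under $L^1_{loc}$ convergence of bounded coefficients that approach convergent limits at a uniform exponential rate.

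(ii) An outgoing solution of $Y'=\mathbb AY+f$ on $x\ge0$ satisfies
$$
\operatorname{dist}(Y(0),\cS|_{x=0})\le C|f|_{L^1},\qquad \|Y\|\le C(|Y(0)|+|f|_{L^1}).
$$

(iii) If the two spaces in (i) are transverse, an outgoing solution on $\R$ with $Y(-\infty)=0$ satisfies $\|Y\|\le C|f|_{L^1}$. Here $f$ may be a finite measure.
\end{lemma}

\begin{proof} See Appendix \ref{app}. \end{proof}

At each end state the $z$ equation decouples and contributes one exponentially decaying mode. So the solutions of the full system that vanish at $-\infty$ form a space $\cE_-(\lambda)$ of dimension three. Those with $Y$ outgoing and $z(+\infty)=0$ form a space $\cE_+(\lambda)$ of dimension four. The determinant of bases of $\cE_\pm$ at $x=-1$ is the {\it integrated Evans function}. Up to a nonvanishing factor it is the usual Evans function divided by $\lambda$, so (D) means
$$
\cE_-(\lambda)\cap\cE_+(\lambda)=\{0\}\quad\text{for all }\Re\lambda\ge0 .
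$$
At $\lambda=0$ this is the familiar pair of conditions \cite{LZ,TZ}: the profile is a transverse connection, and $\ell_-(U_b-U_0)\ne0$.

\subsection{Reduced equations}\label{s:sheet}

The {\it flame sheet problem} consists of \eqref{Y} on $\R$, with the coefficients of the flame sheet wave, together with $z=0$ on $x>0$,
\begin{equation}\label{zs}
\lambda z+z'-(Dz')'=(2\psi\tau/\bar\tau)'\quad\text{on }x<0,
\end{equation}
and the interface condition
\begin{equation}\label{interface}
H(0)+D_fG\,z(0-)=0 .
\end{equation}
Here $Y$ is continuous at $0$, and $\psi=e^\sigma$ on $x<0$. The spaces $\cE_\pm$ are defined as before. They again have dimensions three and four, since $\zeta(0-)$ is free.

Choose a basis of $\cE_-$ and two linear forms in $Y(0)$ that define $\cS$. Let $\cD(\lambda)$ be the $3\times3$ determinant of these two forms and the left side of \eqref{interface}. Up to a nonvanishing factor, it is the determinant of bases of $\cE_\pm$. We have
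\begin{equation}\label{Dsplit}
\cD=\cD_1+D_fG\,\cD_0 ,
\end{equation}
where $\cD_1$ and $\cD_0$ have last rows $H(0)$ and $z(0-)$, respectively. All choices are made real for real $\lambda$.

\subsection{Comparison estimate}

We return to smooth profiles with $q<q_w$. In this subsection and the next, $o(1)$ refers to \eqref{L} with $\delta$ fixed, and $C$ does not depend on $\delta$.

By \eqref{chem}, $\psi-D\psi'=Dr$. It follows that, for any function $\chi$,
\begin{equation}\label{product}
\cL\psi=m(D\bar T'-\mu\psi)+D'r,\qquad
\cL(\chi\psi)=\chi\cL\psi+Dr\chi'-(D\psi\chi')' .
\end{equation}
The rapidly varying quantity $\bar\zeta$ cancels from
$$
D\bar T'-\mu\psi=\big(\bar T-N(\bar\tau,0)+\Gamma q\bar z\big)/\Le ,
$$
and $r\le Cm/E$ by \eqref{K}. Therefore
\begin{equation}\label{Lpsi}
\cL\psi=m\big(D_fG+O(\min\{|x|,1\})+o(1)\big).
\end{equation}
Thus $\psi$ is a supersolution in the reaction layer, because $G>0$.

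\begin{lemma}\label{l:comp}
Fix a small $\delta>0$. Let $\Re\lambda\ge0$, $0\le h\le B$, $|f(-1)|\le B$ and $f(+\infty)=0$. Suppose that
$$
|(\lambda+\cL)f|\le\begin{cases}B(1+|x|)(m+\psi),&x\ge-1,\\ hm+2B\psi,&|x|\le\delta .\end{cases}
$$
Then on $x\ge-1$, uniformly in $\lambda$,
$$
|f|\le\Big(\frac h{D_fG}+CB(\delta+|x|)\Big)\psi+o(B)e^{-x}.
$$
\end{lemma}

\begin{proof}
Take $B=1$. Let $\omega>0$ be smooth, equal to $1$ for $x\le1$ and to $e^{-x}$ for large $x$. For $0<\eta'\le\eta\le\delta$, set
$$
\Phi:=(A-C_1\sigma)\psi+\eta\omega+\eta',\qquad A:=h/(D_fG)+C_2\delta .
$$
By \eqref{product},
$$
\cL\Phi=(A-C_1\sigma)\cL\psi+C_1(\psi/D-2r)+\cL(\eta\omega+\eta').
$$
Choose $C_1>3\max D$ so large that $\Phi(-1)\ge1$. We claim that, for $C_2$ large and $\eta$ fixed, eventually $\Phi>0$ and $\cL\Phi>|(\lambda+\cL)f|$ on $x\ge-1$.

On $[-1,-\delta]$, this holds because $m,r\to0$ and $\psi\ge\theta$. On $[-\delta,\delta]$, \eqref{Lpsi} gives
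$$
\cL\Phi\ge m\big((A-C\delta)(D_fG-C\delta)-C\delta\big)+3\psi ,
$$
with $C$ independent of $C_2$. This exceeds $hm+2\psi$ when $C_2$ is large. On $[\delta,\infty)$, Proposition \ref{p:prof} gives
$$
K\ge e^{\theta E},\qquad \psi\le e^{-\theta Ex},\qquad m\le CEKe^{-\theta Ex}.
$$
There $\eta\omega$ dominates the first term of $\Phi$, and $\cL(\eta\omega+\eta')\ge\frac12\eta K\omega$ dominates all the other terms. This proves the claim.

Since $\Re\lambda\ge0$, we have Kato's inequality $\cL|f|\le|(\lambda+\cL)f|$ wherever $f\ne0$. Suppose that $t:=\sup|f|/\Phi>1$. Then $t\Phi-|f|$ attains the minimum value zero at an interior point. At that point $\cL(t\Phi-|f|)\le0$, contradicting the claim. Hence $|f|\le\Phi$. Let $\eta'\to0$, and recall that $\eta$ was arbitrary.
\end{proof}

\begin{corollary}\label{c:z}
Consider a solution in $\cE_+(\lambda)$, $\Re\lambda\ge0$, for which $|z(-1)|$ and $\sup_{x\ge-1}(|\tau|+|w|+|H|)$ are $O(1)$. Then, uniformly in $\lambda$,
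\begin{equation}\label{zbound}
|z|\le\Big(\frac{\sup_{|x|\le\delta}|H|}{D_fG}+C(\delta+|x|)\Big)\psi+o(1)e^{-x},\qquad x\ge-1 .
\end{equation}
If also $\lambda$ and $H'$ are $O(1)$, then
\begin{equation}\label{ztrace}
\big|z+\psi H(0)/(D_fG)\big|\le C\delta+o(1),\qquad |x|\le\delta .
\end{equation}
\end{corollary}

\begin{proof}
Let $\chi:=\alpha-\frac2d\int_0^x\bar\tau\tau$, with $\alpha$ constant, and let $f:=z-\chi\psi$. By \eqref{product}, this removes the last term of \eqref{z}:
$$
(\lambda+\cL)f=-mH-\chi\cL\psi-Dr\chi'-\lambda\chi\psi .
$$
We have $|\chi'|\le C$. Since $\lambda\tau=(w-\tau)'$, integration by parts also gives $|\lambda(\chi-\alpha)|\le C(1+|x|)$. Now use \eqref{Lpsi} and Lemma \ref{l:comp}. For \eqref{zbound}, take $\alpha=0$ and $h=\sup_{|x|\le\delta}|H|+C\delta$. For \eqref{ztrace}, take $\alpha=-H(0)/(D_fG)$ and $h=C\delta$.
\end{proof}

\subsection{Bounded frequencies}

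\begin{proposition}\label{p:conv}
In the limit \eqref{L}, the spaces $\cE_\pm(\lambda)$ at $x=-1$ converge to those of the flame sheet problem, locally uniformly on $\Re\lambda\ge0$.
\end{proposition}

\begin{proof}
For $\cE_-$, this follows from the convergence of the coefficients on $x\le-1$. For $\cE_+$, take a convergent sequence of $\lambda$, and solutions normalized by
$$
\sup_{x\ge-1}|Y|+|z(-1)|+|\zeta(-1)|=1 .
$$
By \eqref{zbound}, $z$ is bounded on $x\ge-1$ and tends to zero in $L^1(0,\infty)$. By \eqref{Y}, the functions $Y$ are uniformly Lipschitz, so a subsequence converges locally uniformly. Along a further subsequence, $(z,\zeta)$ converges locally uniformly on $[-1,0)$.

The limit solves \eqref{Y} and \eqref{zs}. Letting $\delta\to0$ in \eqref{ztrace} gives \eqref{interface}. By Lemma \ref{l:split}(ii), the limit is outgoing, and $\sup_{x\ge0}|Y|\le C|Y(0)|+o(1)$. The normalization therefore forces the limit to be nontrivial, and hence nonzero at $x=-1$. So every limit of the spaces $\cE_+$ is contained in the corresponding space of the flame sheet problem. Their dimensions agree.
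\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{l:scalar}
Let $D$ be Lipschitz, with $\theta\le D\le C$. As $|\lambda|\to\infty$ with $\Re\lambda\ge0$, solutions $v\in W^{1,\infty}(\R)$ of $\lambda v-(Dv')'=f_0+f_1'$ satisfy
\begin{align*}
\|v\|&\le(\sqrt2+o(1))|\lambda|^{-1}\|f_0\|+C|\lambda|^{-1/2}\|f_1\|,\\
\|v'\|&\le C|\lambda|^{-1/2}\|f_0\|+C\|f_1\| .
\end{align*}
\end{lemma}

\begin{proof} See Appendix \ref{app}. \end{proof}

The next lemma applies both to smooth profiles and to flame sheet waves. Its constants depend only on the bounds of Lemma \ref{l:apriori} and on $\gamma,\nu,\kappa,d$. In particular, they are uniform as $q\to0$.

\begin{lemma}\label{l:gasHF}
As $|\lambda|\to\infty$ with $\Re\lambda\ge0$, bounded solutions of \eqref{Y} satisfy
$$
\|\tau\|+\|w\|+\|H\|\le Cq\|z\|,\qquad \|H\|\le\sqrt2\,\|(1-\Le)\mu z\|+o(1)\,q\|z\| .
$$
\end{lemma}

\begin{proof}
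Let $b:=\|\tau\|+\|w\|+\|H\|+q\|z\|$. Differentiating the second equation of \eqref{flux} and applying Lemma \ref{l:scalar}, we get $|\lambda|^{1/2}\|w\|+\|w'\|\le Cb$. The same equation then gives $\|V_2\|\le Cb/|\lambda|$. Using $w'=\lambda\tau+\tau'$ and $V_2'=w$, we may rewrite it as
$$
\big(\nu(\lambda+\partial_x)+\bar p\big)\big(\tau/\bar\tau-V_2/\nu\big)=T/\bar\tau-\bar pV_2/\nu .
$$
Since $\bar p\ge\theta$, it follows that $\|\tau\|\le C\|T\|+o(b)$.

Finally, $\Gamma u_3=H+(\Le-1)\mu z+\Gamma\bar\tau w$. So the derivative of the third equation of \eqref{flux} is
\begin{equation}\label{H}
\lambda H-(D_TH')'=\lambda(1-\Le)\mu z-\lambda\Gamma\bar\tau w+f_1',\qquad \|f_1\|\le Cb .
\end{equation}
Lemma \ref{l:scalar} gives $\|H\|\le\sqrt2\|(1-\Le)\mu z\|+o(b)$. Together these bounds yield $b\le Cq\|z\|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
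Propositions \ref{p:prof} and \ref{p:conv} give all but the last assertion. Suppose that there are eigenfunctions with $\Re\lambda\ge0$ and $|\lambda|\to\infty$ along \eqref{L}. By Lemma \ref{l:gasHF}, we may normalize $\|z\|=1$, and then $\tau,w,H$ are bounded.

Fix a small $\delta$. On $x\le-\delta/2$, the coefficients $K$ and $m$ are bounded. Applying Lemma \ref{l:scalar} to a cutoff of $z$ shows that $z\to0$ uniformly on $x\le-\delta$. By \eqref{zbound}, $z\to0$ uniformly on $x\ge\delta$ as well. Thus \eqref{zbound} and Lemma \ref{l:gasHF} give
$$
1\le\frac{\|H\|}{g\mu_f}+C\delta+o(1),\qquad \|H\|\le\sqrt2\,|1-\Le_f|\,\mu_f+C\delta+o(1).
$$
Since $\delta$ is arbitrary, $g\le\sqrt2\,|1-\Le_f|$.
\end{proof}

\section{Stability analysis of the flame sheet}\label{s:stab}

\subsection{Stability index}\label{s:index}

In this subsection we allow any $\gamma>1$, $\tau_*<\tau_0<1$, $0\le q<q_{CJ}$, $T_w<T_f<T_b$ and $\nu,\kappa,d>0$. The flame sheet wave and its eigenvalue problem are defined on all of this connected parameter set, and depend continuously on the parameters.

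\begin{lemma}\label{l:zero}
$\cD(0)\ne0$.
\end{lemma}

\begin{proof}
Consider a solution in $\cE_-(0)\cap\cE_+(0)$. Then $\tau=w$, and $\zeta=0$ on $x<0$ by \eqref{zs}. On $x>0$, the pair $(\tau,T)$ is a decaying solution of the linearized burnt system, so it equals $\alpha(\bar\tau',\bar T')$ for some $\alpha$.

The $x$-derivative of the wave solves the same equations, with $H(0)=G$ and $z(0-)=-1/D_f$, so it satisfies \eqref{interface}. After subtracting $\alpha$ times this derivative, we have $w=H=z=0$ at $0-$. The difference therefore vanishes on $x<0$ too. Hence $V(+\infty)=\int u=\alpha(U_b-U_0)$, and the first inequality in \eqref{signs} forces $\alpha=0$.
\end{proof}

\begin{lemma}\label{l:infty}
For large $|\lambda|$ with $\Re\lambda\ge0$, we have $\cD_0\ne0$ and
$$
\cD/\cD_0=D_fG+\tfrac12\mu_f\big(1-\sqrt{\Le_f}\big)+o(1)\,q\qquad(|\lambda|\to\infty).
$$
This is locally uniform in the parameters, and uniform as $q\to0$ with $T_f=T_N$.
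\end{lemma}

\begin{proof}
There is a nonzero solution in $\cE_-$ with $Y(0)\in\cS$, since this imposes two conditions on a three-dimensional space. Take any such solution, and let $z^0:=z(0-)e^{x\sqrt{\lambda/D_f}}$ on $x<0$, with $z^0:=0$ on $x>0$.

By Lemma \ref{l:gasHF}, $v=z-z^0$ solves $\lambda v-(Dv')'=f_1'$ on $x<0$, with $v(0)=0$ and $\|f_1\|\le C\|z\|$. Odd reflection and Lemma \ref{l:scalar} give $\|z-z^0\|=o(\|z\|)$. In particular $z(0-)\ne0$, so $\cD_0\neq0$ and $\cD_1/\cD_0=H(0)/z(0-)$.

By \eqref{H} and Lemma \ref{l:scalar}, $H$ differs by $o(1)q|z(0-)|$ from the bounded solution of $\lambda H-D_{T,f}H''=\lambda(1-\Le_f)\mu_fz^0$. The value of that solution at $0$ is
$$
\frac{(1-\Le_f)\,\mu_f\,z(0-)}{2(1+\sqrt{\Le_f})} .
$$
Now use \eqref{Dsplit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}(i)]
Consider the sign of $\cD(0)\cD_0(\lambda)$ for large real $\lambda$. It does not depend on the choice of continuous real bases. By the two lemmas it is locally constant in the parameters, and hence constant.

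We evaluate it at $q=0$ for a weak shock, which has no positive eigenvalue \cite{HZ}. In this case $\cE_-$ contains a solution with $Y=0$, and $z(0-)\ne0$ for that solution by the maximum principle. Thus $\cD_1=0$, and $\cD=D_fG\cD_0$ is a nonzero multiple of the integrated Evans function of the shock. It has no zero on $[0,\infty)$, so the sign is positive.

If $\sqrt{\Le_f}>1+2g$, Lemma \ref{l:infty} now shows that $\cD$ changes sign on $(0,\infty)$. By Theorem \ref{t:limit}, so do the Evans functions of the profiles.

It remains to check the two sufficient conditions. Since $g$ and $\tau_f$ do not depend on $d$, the inequality holds for small $d$. Next, $N(\cdot,0)$ is strictly decreasing, and
$$
T_w=N(\tau_w,0)<N(\tau_f,0)<T_N .
$$
As $q\uparrow q_w$, we have $T_w\to T_N$ and $\tau_w\to1-\tau_N$. Hence $g\to0$ by \eqref{g}, while $\tau_f\to1-\tau_N$ and $\Le_f\to a^2\Le_N$.
\end{proof}

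\subsection{A constant-coefficient estimate}

We return to $T_f=T_N$. As $q\to0$, the sheet recedes into the tail of the shock. We therefore consider \eqref{Y} with constant coefficients at the Neumann state and $\psi=0$. As forcing we take $z=0$ on $x>0$ and, on $x<0$, the decaying solution of $\lambda z+z'=Dz''$ with $z(0-)=1$.

Define $I(\lambda):=H(0)/\mu$, where $Y$ is a bounded solution on $\R$. This does not depend on $q$. For $\lambda\ne0$, the bounded solution is unique. At $\lambda=0$, the pair $(w,H)$ satisfies a closed system with the hyperbolic matrix \eqref{M}, so $H$ is still unique. By Lemmas \ref{l:split}(iii) and \ref{l:gasHF}, whose proofs apply to constant coefficients, $I$ is bounded and continuous on $\Re\lambda\ge0$. It is analytic in the interior. In this subsection we write $\Le=\Le_N$.

\begin{lemma}\label{l:I}
If $a>\sqrt2$, then for $\Re\lambda\ge0$,
$$
|I(\lambda)|\le|1-\Le|+(1+\vartheta)\Big(\Gamma+\frac n\pi\log\frac{a+\sqrt2}{a-\sqrt2}\Big).
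$$
\end{lemma}

\begin{proof}
By the maximum principle it suffices to treat $\lambda=i\omega\ne0$. Rescale $x$ and $t$ by the same factor so that $D_T=1$. The diffusivities of $z$ and $w$ are then $1/\Le$ and $1/n$. Let $\rho$ and $\rho_1$ be the roots with positive real part of
$$
\rho+\rho^2/\Le=\lambda,\qquad \rho_1+\rho_1^2=\lambda .
$$
With Fourier variable $\xi$ and $s:=\lambda+i\xi$, we have $\hat z=(\Le+\rho-i\xi)^{-1}$ and
$$
\Le\,s+\xi^2=(\Le+\rho-i\xi)(\rho+i\xi),\qquad s+\xi^2=(1+\rho_1-i\xi)(\rho_1+i\xi).
$$
The linearized conservation laws are
\begin{gather*}
s\hat\tau=i\xi\hat w,\qquad (s+\xi^2/n)\hat w+i\xi(\hat T/\tau_N-a^2\hat\tau)=0,\\
(s+\xi^2)\hat T+i\xi\Gamma p_N\hat w=-\mu(\Le\,s+\xi^2)\hat z .
\end{gather*}
Eliminating $\hat\tau$ and $\hat w$ gives
$$
\hat T=-\mu\,\frac{\rho+i\xi}{s+\xi^2}\,(1-Q),\qquad Q:=\frac{\Gamma a^2\xi^2}{(s+\xi^2)Z},
$$
where
$$
Z:=s+\frac{\xi^2}n+\frac{a^2\xi^2}s+\frac{\Gamma a^2\xi^2}{s+\xi^2}.
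$$
Let $j:=1+2\rho_1$. The principal value integrals $\frac1{2\pi}\int(\cdot)\,d\xi$ of $\hat z$, $1/(s+\xi^2)$ and $i\xi/(s+\xi^2)$ are $1/2$, $1/j$ and $1/(2j)$. Since $\hat H=\hat T+\mu\hat z$ is integrable,
\begin{equation}\label{I}
I=\frac{\rho_1-\rho}{j}+\frac1{2\pi}\int\frac{\rho+i\xi}{\rho_1+i\xi}\,\frac{Q\,d\xi}{1+\rho_1-i\xi}.
\end{equation}

Put $v:=\Re\rho_1$, so that $|\rho_1|^2=v(1+2v)$. From $(\rho-\rho_1)(\Le+\rho+\rho_1)=(\Le-1)\rho_1^2$ we get
$$
|\rho-\rho_1|\le|1-\Le|\,\frac{v(1+2v)}{\Le+v}.
$$
So the first term of \eqref{I} is at most $|1-\Le|$ in modulus, and $|\rho+i\xi|\le(1+\vartheta)|\rho_1+i\xi|$. It remains to bound $\frac1{2\pi}\int|Q|\,|1+\rho_1-i\xi|^{-1}d\xi$. We split the line into two regions.

{\it The region $|s|\le a|\xi|/\sqrt2$.} The last two terms of $Z$ have imaginary parts of the same sign. Hence $|\Im Z|\ge a^2\xi^2/(2|s|)$, and $|Q|\le2\Gamma|s|/|s+\xi^2|$. Since $s$ is imaginary,
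$$
\frac1{2\pi}\int\Big|\frac s{s+\xi^2}\Big|^2d\xi=\frac1{2\pi}\int\Re\frac s{s+\xi^2}\,d\xi
=\frac14\Re\Big(j+\frac1j\Big)\le\frac{1+v}2 .
$$
Also $\frac1{2\pi}\int|1+\rho_1-i\xi|^{-2}d\xi=1/(2(1+v))$. By the Cauchy--Schwarz inequality, this region contributes at most $\Gamma$.

{\it The region $|s|>a|\xi|/\sqrt2$.} We have $\Re Z\ge\xi^2/n$, and $\Gamma a^2<2$ by (H0). Hence $|Q|\le2n/|s|$, while $|1+\rho_1-i\xi|\ge1$. With $t=1+\omega/\xi$, the contribution is at most
$$
\frac n\pi\int_{|t|>a/\sqrt2}\frac{dt}{|t(t-1)|}=\frac n\pi\log\frac{a+\sqrt2}{a-\sqrt2}.
$$
Adding the contributions proves the lemma.
\end{proof}

\subsection{Proof of hyperstabilization}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
{\it Step 1: the wave as $q\to0$.} We have
$$
T_b-T_N=\Gamma q\,\frac{a^2-1}{\gamma a^2-1}+O(q^2).
$$
The stable eigenvector of \eqref{M} has nonzero $T$ component, so the sheet lies within $O(q)$ of the Neumann state. Thus $\Le_f\to\Le_N$ and $G/(T_b-T_N)\to\beta$, where $-\beta$ is the negative eigenvalue of $M$ at that state. The off-diagonal entries of $M$ are positive, so $\beta>(p_N-\tau_N)/\nu$. By \eqref{g},
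\begin{equation}\label{gN}
g\to g_N:=\beta D_{T,N}\,\frac{a^2-1}{\gamma a^2-1}>\frac{n(a^2-1)^2}{\gamma a^2-1}.
\end{equation}
By (H3), $g>\sqrt2\,|1-\Le_f|$ for small $q$. In view of Theorem \ref{t:limit}, it suffices to show that $\cD$ has no zero in $\Re\lambda\ge0$ when $q$ is small. Suppose that it has a zero $\lambda$ along a sequence $q\to0$, with corresponding solution $(Y,z)$. By Lemma \ref{l:infty}, \eqref{gN} and (H3), these $\lambda$ are bounded. We may assume that they converge to some $\lambda_\infty$.

Let $S$ denote the nonreactive shock in (H2). On $x\le0$, the pair $(\bar\tau,\bar T)$ solves the same planar system as $S$. It starts within $O(q)$ of the saddle, and tends monotonically to the unburnt state in backward time. Hence, for some $L\to\infty$,
\begin{equation}\label{close}
|(\bar\tau,\bar T)-S(\cdot+L)|_{L^1(-\infty,0)}\to0 .
\end{equation}
To see this, use $C^1$ linearizing coordinates at the planar saddle, and choose $L$ so that the stable coordinates agree. The difference is then $O(qe^{\theta x})$ until the orbits leave the coordinate neighborhood. After a further bounded interval, both are contracted to the source.

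{\it Step 2: a priori bounds.} In this step, norms are taken on $x\le0$. By \eqref{close} and $\psi=e^\sigma$, the matrix $\mathbb A$ differs by $o(1)$ in $L^1(-\infty,0)$ from the matrix of $S(\cdot+L)$. At $x=0$, the outgoing spaces of both systems tend to that of the constant Neumann state. We may therefore extend $Y|_{x\le0}$ by an outgoing solution for $S(\cdot+L)$, at the cost of a jump of size $o(\|Y\|)$. By (H2) and Lemma \ref{l:split}(iii),
\begin{equation}\label{Yq}
\|Y\|\le Cq|z|_{L^1}.
\end{equation}

The right side of \eqref{zs} is $O(e^\sigma)(\|Y\|+q\|z\|)$, and $(\partial_x-\partial_xD\partial_x)e^{\sigma/2}=e^{\sigma/2}/(4D)$. Kato's inequality and the maximum principle give
$$
|z|\le C\big(|z(0-)|+\|Y\|+q\|z\|\big)e^{\sigma/2}.
$$
Combined with \eqref{Yq}, this shows that $z(0-)\ne0$. Normalizing $z(0-)=1$, we have $|z|\le Ce^{\sigma/2}$ and $\|Y\|\le Cq$.

{\it Step 3: passage to the limit.} A subsequence of $(Y/q,z)$ converges locally uniformly on $x\le0$. Its limit solves the constant-coefficient equations and is outgoing at $x=0$. It therefore extends to a bounded solution of the problem defining $I(\lambda_\infty)$. Dividing \eqref{interface} by $\mu_f$ and passing to the limit, we obtain
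$$
I(\lambda_\infty)+g_N=0 .
$$
This contradicts Lemma \ref{l:I}, \eqref{gN} and (H3).
\end{proof}

\section{Instability at intermediate activation energies}\label{s:mid}

We now prove Theorem \ref{t:main}(ii), assuming only (H0)--(H1). Let $E$ be large and $\eps\le e^{-C_0E}$, where $C_0$ is chosen last. Write $O_*$ for any quantity bounded by $\eps e^{CE}$, with $C$ independent of $C_0$. Thus $K=O_*$ in $C^3$.

\subsection{Profiles}

When $K=0$, the system \eqref{gas}--\eqref{chem} has the curve of rest points $\tau=\tau_-(\zeta)$, $T=R(\tau)$, $z=\zeta$, with $\zeta$ near $[0,1]$. It is normally hyperbolic, with one stable and two unstable directions. The stable fiber over $\zeta=1$ contains the shock $S$. By Fenichel's theorem \cite{Fe}, the curve and its stable fibers persist, displaced by $O_*$ in $C^1$. The perturbed curve contains the burnt state, and the flow on it is
$$
\zeta_y=-k\phi\big(R(\tau_-(\zeta))\big)\,\zeta\,(1+O_*),\qquad y=\eps x .
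$$

Follow the fiber over $\zeta_0$ backward to a fixed section near the unburnt state, where $K=0$. There $\zeta=\zeta_0+O_*$. So some $\zeta_0=1+O_*$ gives $\zeta=1$, and this orbit is a profile. It differs from $S$ by $O_*(1+\max\{x,0\})$. On $x\ge0$, it differs from the ZND wave at $y=\eps x$ by $O_*+O(e^{-\theta x})$.

\subsection{Reduction to the inviscid equations}

Let $\lambda=\eps l/E$, with $l$ in a compact subset of $(0,\infty)$. In the variables $F:=(-\lambda V,\zeta)$ and $W:=(w,T,z)$, the eigenvalue equations have the form
$$
F'=-\lambda(u,z)-(0,Kz+mT)=:A_{11}F+A_{12}W,\qquad W'=A_{21}F+A_{22}W .
$$
Here $A_{11},A_{12}=O_*$, while $A_{21},A_{22}$ are bounded.

On $x\ge0$, the matrix $A_{22}$ is within $O_*+O(e^{-\theta x})$ of a slowly varying hyperbolic matrix. It therefore has a uniform exponential dichotomy, with one stable direction \cite[Lectures 4 and 6]{Co}. Using its Green function and the contraction principle, we find a bounded solution of
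$$
\Pi'=A_{21}+A_{22}\Pi-\Pi(A_{11}+A_{12}\Pi),\qquad \Pi=\Pi_0+O_*+O(e^{-\theta x}),
$$
where $\Pi_0=-A_{22}^{-1}A_{21}$ is evaluated along the ZND wave. Then $\tilde W:=W-\Pi F$ satisfies
$$
\tilde W'=(A_{22}-\Pi A_{12})\tilde W,\qquad F'=(A_{11}+A_{12}\Pi)F+A_{12}\tilde W .
$$
Call a solution {\it slow} if $\tilde W=0$. The relation $W=\Pi_0F$ says that $F$ is the perturbation of the inviscid flux. Hence, in the variable $y$, slow solutions satisfy the linearized ZND equations, with an error in the coefficients of at most
\begin{equation}\label{err}
e^{CE}(\eps+e^{-\theta y/\eps}).
\end{equation}

On $\cE_-$ we have $F(0)=O_*|W(0)|$, so $\tilde W(0)$ is a coordinate on that space. Up to a factor, $\cE_-$ thus contains exactly one solution for which $\tilde W$ decays at $+\infty$. On $x\ge0$, this solution is the sum of a slow solution and a fast one that is $O(e^{-\theta x})$. Normalize it, really and continuously in $l$, so that its restriction to $x\le0$ and its fast part both equal $(0,S')+O_*e^{-\theta|x|}$. Integrating the $F$ equation over the two half-lines shows that the slow part has initial value
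\begin{equation}\label{F0}
F(0)=-\big(\lambda(U_N-U_0),\,K(T_N)\big)+\eps O_* .
\end{equation}
The number $\lambda$ is an eigenvalue if this slow solution decays.

\subsection{Proof of instability}

Let $y_1$ be the point at which the ZND wave has $\bar z=e^{-C_1E}$. For $y\ge y_1$, the coefficients of the slow equation are within $e^{CE}(\eps+e^{-C_1E})$ of the inviscid matrix at the burnt state, with $C$ independent of $C_1$. That matrix has one positive eigenvalue, $l/(E(c-1))$, and three eigenvalues below $-\theta/E$. Its eigenprojections are bounded, and its unstable left eigenvector is $(\ell_-,O(1))$.

Fix $C_1$ large, and take $C_0\ge C_1$. By roughness of dichotomies \cite{Co}, a slow solution decays if and only if $\ell F(y_1)=0$, where $\ell=(\ell_-+O(e^{-E}),O(1))$ is real and continuous in $l$.

On $[0,y_1]$, the inviscid coefficients have $L^1$ norm $O(E)$, because $\int k\phi\,dy=C_1E$ and $\int k\phi\bar z\,dy\le1$. By Gronwall's inequality, the errors in \eqref{err} and \eqref{F0} change $F(y_1)/\lambda$ by $O_*$. This is $O(e^{-E})$ once $C_0$ is large. It remains to solve the inviscid problem.

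Write its solution as $F=(-\lambda V,\eps\bar z_yX)$, where bars now denote the ZND wave. The linearized ZND equations become
\begin{equation}\label{inviscid}
V_y=X\,U(\bar\tau)_y-\frac lE\,\mathcal A^{-1}V,\qquad
X_y=-\frac lE\,X-l\,\frac{dT\cdot\mathcal A^{-1}V}{(\bar T-\Tig)^2},
\end{equation}
with $V(0)=U_N-U_0$ and $X(0)=1$.

For each $\delta>0$, we have $k\phi\ge e^{\theta E}$ where $\bar z\le1-\delta$. Since $\bar z(1)=1/2$, it follows that $y_1\to1$ as $E\to\infty$, and that the monotone function $\bar\tau$ tends to a step from $\tau_N$ to $\tau_b$ at $y=1$. The coefficients of \eqref{inviscid} are thus bounded in $L^1(0,y_1)$, so $V$, $X$ and $X_y$ are bounded. Passing to the limit, we find $V\to U_N-U_0$ on $[0,1)$, and
$$
X(1)\to1+l\alpha,\qquad V(y_1)\to U_b-U_0+l\alpha\,(U_b-U_N),
$$
where $\alpha:=-(T_N-\Tig)^{-2}\,dT\cdot\mathcal A^{-1}(U_N-U_0)$, evaluated at the Neumann state. Now $dT=\frac\Gamma\gamma\big(\frac\tau2(\ell_-+\ell_+)+\ell_0\big)$. So \eqref{jump}, with $\Delta=\tau_0-\tau_N$, gives
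$$
(T_N-\Tig)^2\,\alpha=\frac\Gamma\gamma\Big(\tau_N\Delta\,\frac{2c^2-\Gamma\Delta/\tau_N}{c^2-1}+\Delta^2\Big)>0 .
$$

The last component of $F(y_1)/\lambda$ is $O(e^{(C-C_1)E})$. Hence, for the viscous problem,
$$
-\ell F(y_1)/\lambda\ \longrightarrow\ \ell_-(U_b-U_0)+l\alpha\,\ell_-(U_b-U_N)
$$
as $E\to\infty$, uniformly for $\eps\le e^{-C_0E}$. By \eqref{signs}, the limit changes sign at some $l_0>0$. The left side is real and continuous in $l$, so it vanishes near $l_0$ when $E$ is large. This gives a positive eigenvalue, and completes the proof of Theorem \ref{t:main}. \qed

\appendix

\section{Proofs of auxiliary results}\label{app}

\begin{proof}[Proof of existence in Proposition \ref{p:prof}]
Fix $0<\delta\ll\delta_1\ll1$. Let $\mathcal K$ be the set of continuous pairs $(\tau,T)$ within uniform distance $\delta$ of the flame sheet wave, such that $T(0)=T_N$ and $T-Gx/2$ is nondecreasing on $[-\delta_1,\delta_1]$. This set is closed and convex.

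For each element of $\mathcal K$, the linear system \eqref{chem} has a unique solution that decays at $+\infty$ and has $\zeta=1$ near $-\infty$. This solution satisfies $0<z<\zeta$. By \eqref{K} and the proof of Lemma \ref{l:burn}, $\zeta-1_{x<0}\to0$ in $L^1(\R)$, uniformly on $\mathcal K$.

Insert this $\zeta$ into \eqref{gas}. On $x\ge0$, the linearization about the Gilbarg orbit has an exponential dichotomy. Its bounded solutions are multiples of the derivative of the orbit, whose $T$ component at $0$ is $G\ne0$. By the implicit function theorem, \eqref{gas} has a unique nearby solution with $T(0)=T_N$ that tends to the burnt state. Continued backward, it tends to the unburnt source, and it is uniformly $o(1)$-close to the flame sheet wave. Since $\zeta\ge0$, it also satisfies
$$
T'\ge(T-N(\tau,0))/D_T\ge G/2\quad\text{on }[-\delta_1,\delta_1].
$$

We have defined a continuous map of $\mathcal K$ into itself. Its image is precompact, being uniformly Lipschitz with uniform limits at $\pm\infty$. Schauder's theorem gives a fixed point, which is a profile.
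\end{proof}

\begin{proof}[Proof of Lemma \ref{l:split}]
At a constant state, a mode $e^{\lambda t+i\xi x}$ of the gas equations with $\xi$ real satisfies
$$
\Re\lambda\Big(\frac{\bar p}{\bar\tau}|\tau|^2+|w|^2+\frac{|T|^2}{\Gamma\bar T}\Big)
+\xi^2\Big(\frac\nu{\bar\tau}|w|^2+\frac\kappa{\bar\tau\bar T}|T|^2\Big)=0 .
$$
If $\Re\lambda\ge0$ and $\xi\ne0$, then $w=T=0$, and the momentum equation gives $\tau=0$. If $\xi=0$, a nontrivial mode requires $\lambda=0$. So the limits of $\mathbb A$ are hyperbolic for $\Re\lambda\ge0$, $\lambda\ne0$.

For small $\lambda$, two eigenvalues are near those of $M$. On the complementary invariant subspace, $(w,H)=O(\lambda)V$ and $V'=-\lambda(\mathcal A^{-1}+O(\lambda))V$. Since $\mathcal A$ has simple eigenvalues, this block is analytically diagonalizable. Taking $\lambda>0$ small gives the stated dimensions. The stable and unstable projections extend analytically to $\lambda=0$, where the stable space is the outgoing one. The constant-coefficient flow is bounded forward on the stable space and backward on the unstable space, uniformly for $\lambda$ in compact subsets of $\Re\lambda\ge0$.

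We now use the conjugation lemma \cite{MZ,PZ}. It states that a system whose coefficients converge exponentially is carried to its limiting system, on a half-line and locally in $\lambda$, by a change of variables $\mathrm{Id}+O(e^{-\theta|x|})$. This change of variables is analytic in $\lambda$ and continuous in the coefficients. Together with Gronwall's inequality on bounded intervals, it transfers the above properties to $Y'=\mathbb AY$ and proves (i).

For (ii), use variation of constants, integrating the stable components from $0$ and the unstable ones from $+\infty$. For (iii), argue likewise on $x\le0$. Then $Y(0)$ lies within $C|f|_{L^1}$ of each of two transverse spaces, so $|Y(0)|\le C|f|_{L^1}$, and the half-line bounds give the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:scalar}]
In the variable $\xi=\int D^{-1/2}dx$, the equation is
$$
\lambda v-v_{\xi\xi}=f_0+(D^{-1/2}f_1)_\xi+O(|f_1|+|v_\xi|).
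$$
Convolve with $e^{-\sqrt\lambda|\xi|}/(2\sqrt\lambda)$. This kernel has $L^1$ norm
$$
\frac1{|\lambda|^{1/2}\Re\sqrt\lambda}\le\frac{\sqrt2}{|\lambda|}.
$$
Its first and second derivatives are measures of mass $O(|\lambda|^{-1/2})$ and $O(1)$. For large $|\lambda|$, the term $O(|v_\xi|)$ can be absorbed. This gives the bound on $v'$, and then the bound on $v$.
\end{proof}

\end{document}
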